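# A short proof of Alexander's theorem on first passage percolation with zero fluctuation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexander proved that in first passage percolation on $\mathbb Z^d$ the following cannot all hold: fluctuation exponent zero together with a direction of curvature, controlled wandering of geodesics, and downward deviations of the passage time below the time constant. We give a short, elementary proof of a stronger statement. If, in some direction, the passage time lies below the time constant with probability bounded away from zero, then its variance in that direction grows at least polynomially. No curvature or wandering hypothesis is needed. The proof uses only a path count, the Harris inequality and a second moment bound.

## 1. Introduction

Let $d\ge2$. The edges of $\mathbb Z^d$ carry i.i.d. nonnegative weights $\tau_e$, distributed as a variable $\tau$ with a continuous law and $E\tau^2<\infty$. Paths are self-avoiding. The time $T(\gamma)$ of a path $\gamma$ is the sum of its weights, and $T(x,y)$ is the infimum of $T(\gamma)$ over paths from $x$ to $y$. For $x\in\mathbb Z^d$ put
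$$\sigma(x)=\big(\operatorname{Var}T(0,x)\big)^{1/2},\qquad g(x)=\lim_{k\to\infty}\frac{ET(0,kx)}{k}.$$
By subadditivity, $g(x)\le ET(0,x)\le |x|_1E\tau$, and $g$ extends to a seminorm on $\mathbb R^d$ (see [2]). We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm.

### The known result

It is not known whether $\sigma(x)=|x|^{o(1)}$ in high dimensions. Alexander [1] studied what would follow if this were so.

In his terminology, a unit vector $\theta$ is a *direction of curvature* if $g(u)-1$ is comparable to $|u-y|^2$ for $u$ near $y=\theta/g(\theta)$ in a supporting hyperplane of $\{g\le1\}$ at $y$. When such directions exist, he fixes a nonempty set $\mathcal U$ of them with uniform constants. A site $x$ with $|x|$ large is *good* if it is within distance $d$ of a line $\mathbb R\theta$ with $\theta\in\mathcal U$. It is *acceptable* if it is within distance $|x|^{1/5}$ of such a line. Let $R(x)$ be the largest distance from the line $\mathbb Rx$ reached by the geodesic from $0$ to $x$.

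We state his main theorem with his labels.

**Theorem A** (Alexander [1, Theorem 1.4]). *Suppose the weights are continuous and have a finite exponential moment. Then at least one of the following is false.*

- **(ii), with $\chi=0$.** *A direction of curvature exists. Moreover, there are a constant $c_1$ and a function $\sigma_{\rm mag}$ such that $\log\sigma_{\rm mag}(r)/\log r\to0$ and $c_1^{-1}\sigma_{\rm mag}(r)\le\sigma(x)\le c_1\sigma_{\rm mag}(r)$ whenever $r/2\le|x|\le2r$.*
- **(v), controlled wandering.**
$$\lim_{K\to\infty}\ \limsup_{|x|\to\infty,\ x\text{ acceptable}}P\Big(R(x)\ge K\sqrt{|x|\sigma(x)}\Big)=0.$$
- **(iv′)(a), downward deviations.** *For some $\varepsilon>0$,*
$$\liminf_{|x|\to\infty,\ x\text{ good}}P\big(T(0,x)\le g(x)-\varepsilon\sigma(x)\big)>0.$$

The only earlier proof I know is the one in [1]. It concatenates fast segments into a rare, very fast segment. It then tries many independent copies of that segment, placed side by side halfway between $0$ and $x$, and joins a successful copy to $0$ and $x$ using the Harris–FKG inequality. Curvature bounds the cost of the sideways detour, and (v) makes the copies independent.

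That proof also needs a five-link path construction, two lemmas on functions of subpolynomial growth, and an estimate on the backtracking of geodesics. The last of these rests on the concentration and convergence-rate theorems of [3].

### What is new

**Theorem 1.** *Let $\theta$ be any unit vector, and let $v_n=\lfloor n\theta\rfloor$, rounded coordinatewise. Suppose that for some constant $C_0$,*
$$\liminf_{n\to\infty}P\big(T(0,v_n)\le g(v_n)+C_0\big)>0.\tag{1}$$
*Then there are $c,\alpha>0$ such that for all large $n$,*
$$P\big(T(0,v_n)\le g(v_n)-cn^\alpha\big)\ge c\qquad\text{and}\qquad\sigma(v_n)\ge cn^\alpha .$$

**Proof of Theorem A from Theorem 1.** Assume (ii) with $\chi=0$ and (iv′)(a), and take $\theta\in\mathcal U$. Since $|v_n-n\theta|\le\sqrt d$, the site $v_n$ is good for large $n$. So (iv′)(a) gives (1) with $C_0=0$, and hence $\sigma(v_n)\ge cn^\alpha$ for large $n$. But (ii) gives $\sigma(v_n)=n^{o(1)}$, a contradiction. ∎

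Alexander asked which of his three properties fails when $\chi=0$, and argued heuristically that it should be (iv′)(a). Theorem 1 confirms this: if $\sigma(x)=|x|^{o(1)}$, the downward deviation property fails in every direction.

The idea of trying a rare fast segment many times and attaching it with the Harris inequality is Alexander's. Nakajima [6] earlier used fast regions at transversally separated sites for a different purpose. Three changes make the proof short.

1. **The trials are placed along the line rather than across it.** There is then no detour. The trials can also be spaced so widely that a crude bound on path length makes them independent.
2. **A second moment bound replaces conditioning on the first successful trial.** The connecting paths may therefore run through all the other trials, and need not be confined.
3. **The time saved is doubled at a fixed ratio of scales, and this step is iterated.** No regularity of $\sigma$ is needed, since $\sigma$ appears only in the last line.

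We use the Harris inequality [5] in its form for general independent variables [4]. Call an event *decreasing* if it is preserved when weights are lowered. If $A$ and $B$ are decreasing, then $P(A\cap B)\ge P(A)P(B)$.

## 2. Proof of Theorem 1

Put $\mu=g(\theta)$ and $\kappa=dE\tau$, so that $|g(v_n)-\mu n|\le\kappa$. For integers $0\le s\le t$ and $n\ge0$, define the *gain* $G$ and its tail $f_n$ by
$$G(s,t)=\mu(t-s)-T(v_s,v_t),\qquad f_n(a)=\inf_{s\ge0}P\big(G(s,s+n)>a\big).$$
The events $\{G(s,t)>a\}$ are decreasing. The triangle inequality for $T$ gives
$$G(r,t)\ge G(r,s)+G(s,t)\qquad(r\le s\le t).\tag{2}$$
By (2) and the Harris inequality,
$$f_{2n}(2a)\ge f_n(a)^2.\tag{3}$$
So we can double a gain at the price of squaring its probability. The main point, Lemma 2 below, is that the lost probability can be recovered.

### Step 1. Three routine facts

**(a) Long paths are slow.** This is the standard path count. Let $b\ge0$ be the infimum of the support of $\tau$. Since $\tau>b$ almost surely, $Ee^{\lambda(b-\tau)}<1/(4d)$ for some $\lambda>0$. Choose $\beta>b$ with $Ee^{\lambda(\beta-\tau)}\le1/(4d)$.

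By Markov's inequality, a fixed path with $k$ edges has time at most $\beta k$ with probability at most $(4d)^{-k}$. At most $(2d)^k$ such paths start at a given site $v$, and every longer path from $v$ begins with one of them. Hence
$$P\big(\text{some path from $v$ has at least $k$ edges and time at most }\beta k\big)\le2^{-k}.\tag{4}$$
In particular, $ET(0,x)\ge(1-2^{-|x|_1})\beta|x|_1$ for $x\in\mathbb Z^d$. Therefore $g\ge\beta|\cdot|_1$, and so $\mu\ge\beta|\theta|_1$.

**(b) Every gain is possible.** We claim that
$$\text{for every $a$ there is $n\ge1$ with } f_n(a)>0.\tag{5}$$
Fix $b'\in(b,\beta)$, and join $v_s$ to $v_{s+n}$ by a fixed path with at most $n|\theta|_1+d$ edges. With probability at least $P(\tau\le b')^{n|\theta|_1+d}>0$, all its weights are at most $b'$. On that event,
$$G(s,s+n)\ge(\beta-b')|\theta|_1n-b'd,$$
which exceeds $a$ for large $n$. Both bounds are uniform in $s$, so (5) follows.

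**(c) The hypothesis is uniform in the starting point.** We claim that there are $p,C>0$, with $C\ge\kappa$, such that
$$f_n(-C)\ge p\qquad\text{for all }n\ge0.\tag{6}$$
By (1), there are $p\in(0,\frac12)$ and $C_1\ge0$ with $P(T(0,v_n)\le\mu n+C_1)\ge2p$ for all large $n$. After enlarging $C_1$, this holds for all $n\ge0$.

Put $w=v_{s+n}-v_s$, so that $w-v_n\in\{0,1\}^d$. The time $T(v_s,v_{s+n})$ has the same law as $T(0,w)$, and
$$T(0,w)\le T(0,v_n)+T(v_n,w).$$
The last term has mean at most $\kappa$, so $P(T(v_n,w)\ge\kappa/p)\le p$. This gives (6) with $C=C_1+\kappa/p$.

### Step 2. A rare gain becomes likely over a longer distance

Put $q=p^4/2$.

**Lemma 2.** *For every $\delta>0$ there is an integer $L=L(\delta)\ge1$ such that, for all $a\ge0$ and $n\ge1$,*
$$f_n(a)\ge\delta\quad\Longrightarrow\quad f_N(a-2C)\ge q\ \text{ for all }N\ge Ln .$$

Note that $q$ does not depend on $\delta$, and $L$ does not depend on $a$ or $n$.

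**Proof.** Choose an integer $K\ge\max(d,\mu/\beta)$ with $2^{-K}\le\delta/2$. Put $m=\lceil2/\delta\rceil$ and $L=3Km$. Fix $s\ge0$ and $N\ge Ln$. For $0\le i<m$ let $s_i=s+3Kni$, so that $[s_i,s_i+n]\subset[s,s+N]$. Define the decreasing events
$$A_i=\{\text{some path from $v_{s_i}$ to $v_{s_i+n}$ has fewer than $Kn$ edges and time less than }\mu n-a\},$$
$$B_i=\{G(s,s_i)>-C\}\cap\{G(s_i+n,s+N)>-C\}.$$
Let $Z=\sum_i\mathbf 1_{A_i\cap B_i}$. By (2), $Z>0$ implies $G(s,s+N)>a-2C$. It therefore suffices to show that $P(Z>0)\ge q$.

Suppose $G(s_i,s_i+n)>a$ but $A_i$ fails. Then some path from $v_{s_i}$ has at least $Kn$ edges and time less than $\mu n\le\beta Kn$. So (4) gives $P(A_i)\ge\delta-2^{-Kn}\ge\delta/2$, and hence
$$S:=\sum_iP(A_i)\ge1.$$

The event $A_i$ depends only on the edges inside the open Euclidean ball of radius $Kn$ about $v_{s_i}$. These balls are disjoint, because their centres are at least $3Kn-\sqrt d\ge2Kn$ apart. So the $A_i$ are independent, and
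$$EZ^2\le E\Big[\Big(\sum_i\mathbf 1_{A_i}\Big)^2\Big]\le S+S^2\le2S^2 .$$

By the Harris inequality and (6), $P(A_i\cap B_i)\ge p^2P(A_i)$. Thus $EZ\ge p^2S$. By the Cauchy–Schwarz inequality,
$$P(Z>0)\ge\frac{(EZ)^2}{EZ^2}\ge\frac{p^4}{2}=q.\qquad∎$$

### Step 3. Iteration

Apply (5) with $a=4C+1$, and then Lemma 2. This gives an integer $n_0\ge1$ such that $f_N(2C+1)\ge q$ for all $N\ge n_0$. Put $M=2L(q^2)$. We claim that for every $k\ge0$,
$$f_N(2C+2^k)\ge q\qquad\text{for all }N\ge M^kn_0.\tag{7}$$
The case $k=0$ is the choice of $n_0$. Suppose (7) holds for $k$, and let $n=M^kn_0$. By (3),
$$f_{2n}(4C+2^{k+1})\ge q^2 .$$
Lemma 2 with $\delta=q^2$ now gives $f_N(2C+2^{k+1})\ge q$ for all $N\ge2nL(q^2)=M^{k+1}n_0$. This proves (7).

Let $\alpha=\log2/\log M$. Given $N\ge n_0$, take the largest $k$ with $M^kn_0\le N$. Then $2^k\ge\frac12(N/n_0)^\alpha$. Since $\mu N-2C\le g(v_N)$, taking $s=0$ in (7) gives
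$$P\big(T(0,v_N)\le g(v_N)-2^k\big)\ge q .$$
Finally, $ET(0,v_N)\ge g(v_N)$, so $\sigma(v_N)\ge\sqrt q\,2^k$. Both conclusions of Theorem 1 follow, with $c=q/(2n_0^\alpha)$. ∎

## 3. Remarks

1. Continuity of the weights was used only to ensure $P(\tau=b)=0$. The second moment of $\tau$ was used only to make $\sigma$ finite; a finite mean suffices for the rest.

2. Theorem 1 has an unconditional consequence. In every dimension $d\ge2$ and every direction, the sequence $T(0,v_n)-g(v_n)$ is not tight. Indeed, tightness implies (1), and the first conclusion of Theorem 1 contradicts tightness. For the related question of whether the mean $ET(0,x)-g(x)$ diverges, see Nakajima [6] and Haßler [7].

3. The paper [1] also proves a separate result on disc-to-disc passage times, its Theorem 1.5. That result is neither used nor reproved here.
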